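\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\ws}{ws}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\der}{der}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\Atyp}{Atyp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Sharp Bounds for Unlikely Intersections in Shimura Varieties}
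\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of unlikely intersections on a Hodge generic curve that is not defined over $\Qb$, in $\mathcal{A}_g$ or in any other Shimura variety with simple adjoint group. The bound is linear in the degree and the genus of the curve and is optimal up to a constant. We prove an equally sharp bound for subvarieties of any dimension. Both come from a quantitative reduction of the Zilber-Pink conjecture from $\CC$ to $\Qb$, valid for mixed Shimura varieties.

Granting the Zilber-Pink conjecture, of which a proof has recently been announced, we show that the same bounds hold over $\Qb$ with at most finitely many exceptions in each degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The starting point of this article is a theorem of Barroero and Dill \cite[Theorem 1.1]{BD}: a Hodge generic curve in $\mathcal{A}_2$ that is not defined over $\Qb$ has only finitely many points on special subvarieties of codimension at least $2$. Our aim is to determine how many such points there can be, and to answer the corresponding question in higher dimension.

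We work over $\CC$. Varieties are irreducible and subvarieties are closed. Every connected mixed Shimura variety $X$ comes with a fixed locally closed embedding $X\subset\PP^N$, defined over $\Qb$, and degrees are degrees of closures in $\PP^N$. The letter $c$ and the constants implicit in $O(\cdot)$ and $\ll$ stand for positive numbers that depend only on $X$ and the embedding. We call $X$ \emph{simple} if it is pure with $\Q$-simple adjoint group, as $\mathcal{A}_g$ is. A subvariety is \emph{Hodge generic} if no proper special subvariety contains it, and $X^{[e]}$ is the union of the special subvarieties of codimension at least $e$.

The Zilber-Pink conjecture goes back to Bombieri, Masser and Zannier \cite{BMZ}, Zilber \cite{Zilber}, and Pink \cite{Pink}. Pila \cite{Pila} proved it for curves in $Y(1)^3$ that are not defined over $\Qb$. Barroero and Dill deduced their theorem from a general reduction of the conjecture to a smaller ground field \cite[Theorem 10.7]{BD}, which applies to all mixed Shimura varieties by work of Dill and Ottolini \cite{DO}. They later treated Hodge generic subvarieties of any simple $X$ that are not defined over $\Qb$ \cite[Theorem A.2]{BD2}. Further results of this kind are due to Klingler and Tayou \cite{KT} and to Aslanyan, Dill, Eterovi\'c, and Fowler \cite{ADEF}. All these statements are qualitative.

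Over $\Qb$, the case of curves in $\mathcal{A}_2$ is the subject of \cite{OA1}. As reported in \cite{DO}, effective proofs of the whole conjecture were very recently announced by Alp\"oge and a collaborator and by OpenAI \cite{OA2}. We have not examined these proofs. We use the conjecture only in the last section, where it appears as an explicit hypothesis.

The work closest to ours is that of Pila and Scanlon \cite{PS}. For a Hodge generic subvariety $V$ of a pure Shimura variety $X$ over a function field, they confine the non-constant points of unlikely intersections with strongly special subvarieties to a proper closed subset of degree at most $c(\deg V)^{\dim X}$. The exponent is $3$ for $\mathcal{A}_2$ and $g(g+1)/2$ for $\mathcal{A}_g$. For simple $X$, we lower it to $2$.

Our model is the argument of Cayley and Salmon that the lines on a non-ruled surface of degree $D$ in $\PP^3$ lie on a second surface of degree $O(D)$; see \cite{GZ} for a modern generalization. We replace lines by weakly special subvarieties and the surface by a one-parameter deformation of $V$. The use of such a deformation comes from \cite{BD} and \cite{KT}. The description of weakly special subvarieties by the leaves of a flat connection was used by Binyamini and Daw \cite{BinD} and by Baldi and Urbanik \cite{BU} to obtain effective results on positive-dimensional atypical intersections. The point here is that a finite list of differential polynomials, independent of $V$, is enough.

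We now go through the contents. Section \ref{sec:special} collects what we need about Shimura varieties, and the differential polynomials are constructed in Section \ref{sec:diff}. In Sections \ref{sec:descent} and \ref{sec:bezout}, we prove a quantitative form of the reduction to $\Qb$ for mixed Shimura varieties: the optimal subvarieties of $V$ all arise from finitely many subvarieties of $V$ that project onto varieties defined over $\Qb$, and these satisfy a B\'ezout inequality (Theorems \ref{thm:descent} and \ref{thm:bezout}).

We specialize to simple $X$ in Section \ref{sec:simple} and construct examples in Section \ref{sec:lower}. For curves, Theorem \ref{thm:simple} and Proposition \ref{prop:lower} give the following.

\begin{thm}\label{thm:A}
Let $X$ be a simple Shimura variety of dimension at least $2$. Every Hodge generic curve $C\subset X$ that is not defined over $\Qb$ satisfies
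\[ \#\bigl(C\cap X^{[2]}\bigr)\le c\,(\deg C+\genus C), \]
where $\genus C$ is the geometric genus. There are such curves of arbitrarily large degree with $\#(C\cap X^{[2]})\ge c^{-1}(\deg C+\genus C)$.

In particular, $\#(C\cap X^{[2]})\ll(\deg C)^2$. For $X=\mathcal{A}_2$ and $X=\mathcal{A}_3$, the exponent $2$ cannot be lowered.
\end{thm}

We also find the optimal exponent, $e/(e-1)$, for the non-algebraic points of $C\cap X^{[e]}$ (Theorem \ref{thm:exponent}).

As an illustration, let $J_t$ be the Jacobian of
\[ y^2=x(x-1)(x-a_1(t))(x-a_2(t))(x-a_3(t)), \]
where $a_1,a_2,a_3\in\CC(t)$ have degree at most $d$. Suppose that the resulting curve in $\mathcal{A}_2$ is Hodge generic and not defined over $\Qb$, as in the example $(\pi t,t^2,t^4)$ of \cite{BD}. The family degenerates at $O(d)$ points. So, by Corollary \ref{cor:euler}, there are $O(d)$ values of $t$ for which $J_t$ has quaternionic or complex multiplication, or is isogenous to the square of an elliptic curve, or has a CM elliptic factor. The implied constant is absolute.

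We say that $V\subset X$ is \emph{defined in degree $D$}, for an integer $D\ge1$, if it is an irreducible component of the intersection of $X$ with some hypersurfaces of degree at most $D$. One can always take $D=\deg V$. A \emph{section of $V$ of degree $k$} is the intersection of $V$ with a hypersurface of degree at most $k$ that does not contain $V$. For Hodge generic $V$, let $\Atyp(V)$ be the union of all components $W$ of intersections of $V$ with special subvarieties $S$ such that $\dim W>\dim V+\dim S-\dim X$. The same two results yield:

\begin{thm}\label{thm:B}
Let $X$ be simple. Let $V\subset X$ be a Hodge generic subvariety of positive dimension that is defined in degree $D$ and is not defined over $\Qb$. Then $\Atyp(V)$ lies in a section of $V$ of degree $cD$. Linear growth in $D$ is necessary in every dimension from $1$ to $\dim X-1$.
\end{thm}

In Section \ref{sec:qbar}, we ask what happens without the hypothesis on the field of definition.

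\begin{thm}\label{thm:C}
Let $X$ be simple and assume the Zilber-Pink conjecture for all powers of $X$ over $\Qb$. There is a constant $c$ such that, for every $D$, the upper bounds of Theorems \ref{thm:A} and \ref{thm:B} hold for all but finitely many of the Hodge generic curves, respectively positive-dimensional Hodge generic subvarieties, that are defined in degree $D$.
\end{thm}

We have not been able to decide whether the finitely many exceptions can be dispensed with, and we have not computed the constants.

\section{Special and weakly special subvarieties}\label{sec:special}

Let $X$ be the connected mixed Shimura variety attached to a triple $(P,X^+,\Gamma)$ as in \cite[Section 3]{BD}. \emph{Until the end of Section \ref{sec:bezout}, we assume that $\Gamma$ is neat.} Then $X$ is smooth and $X^+\to X$ is a covering.

We use the following facts from \cite[Sections 3, 6, and 7]{BD} without comment. Shimura morphisms and special subvarieties are defined over $\Qb$. The class of (weakly) special subvarieties is stable under taking components of intersections, and under taking images and components of pre-images by Shimura morphisms. The non-empty fibers of the restriction of a Shimura morphism to a special subvariety are equidimensional, all of the same dimension.

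\begin{defn}
For a subvariety $W\subset X$, let $\cl{W}$, $\cl{W}_{\ws}$, and $\cl{W}_{\alg}$ be the smallest subvarieties containing $W$ that are, respectively, special, weakly special, and weakly special and defined over $\Qb$. Set
\[ \delta(W)=\dim\cl{W}-\dim W,\qquad \delta_{\alg}(W)=\dim\cl{W}_{\alg}-\dim W. \]
Following \cite{HP}, we call $W\subset V$ \emph{optimal for $V$} if $\delta(W_1)>\delta(W)$ for all subvarieties $W\subsetneq W_1\subset V$.
\end{defn}

Finite Shimura morphisms preserve the dimensions of all three closures. We use the same notation for points and for other sets with irreducible Zariski closure.

\begin{lem}\label{lem:alg}
If $W$ is optimal for $V$ and $W\subsetneq W_1\subset V$, then $\delta_{\alg}(W_1)>\delta_{\alg}(W)$.
\end{lem}

\begin{proof}
Let $W'$ and $W_1'$ be the smallest subvarieties defined over $\Qb$ that contain $W$ and $W_1$. As $\cl{W'}_{\ws}$ is stable under $\operatorname{Aut}(\CC/\Qb)$, it equals $\cl{W}_{\alg}$. Also $\cl{W'}=\cl{W}$, and likewise for $W_1$. The defect condition \cite[Theorem 7.2]{BD} says that
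\[ \dim\cl{W_1'}-\dim\cl{W_1'}_{\ws}\le\dim\cl{W'}-\dim\cl{W'}_{\ws}. \]
Hence $\delta_{\alg}(W_1)-\delta_{\alg}(W)\ge\delta(W_1)-\delta(W)>0$.
\end{proof}

Every special subvariety is the image of a Shimura embedding $\phi:\hat X\to X$ whose datum $(Q,\hat X^+)$ has generic Mumford-Tate group $Q$. The symbols $\phi$ and $\hat X$ always have this meaning. The morphism $\phi$ is finite and unramified. A \emph{lift} of a subvariety $U\subset X$ consists of such a $\phi$ with image $\cl{U}$ and a subvariety $\hat U\subset\hat X$ with $\phi(\hat U)=U$. Then $\hat U$ is Hodge generic in $\hat X$.

For every connected normal $\Q$-subgroup $H$ of $Q$, we fix a Shimura morphism $\psi:\hat X\to Z$ induced by $Q\to Q/H$. We call these countably many morphisms the \emph{quotients} of $\hat X$, and write $\rho(\psi)=\dim\hat X-\dim Z$.

We recall two consequences of the description of weakly special subvarieties in \cite[Section 5]{Gao}. First, a weakly special subvariety of $\hat X$ that contains a Hodge generic point is a component of a fiber of a quotient. Second, $X^+$ is open in an algebraic variety $\check X$ that is homogeneous under $P(\CC)$, and each irreducible component of the pre-image in $X^+$ of a weakly special subvariety is open in an orbit $H(\CC)x\subset\check X$, where $H\subset P$ is connected with semisimple reductive quotient.

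\begin{lem}\label{lem:linear}
There are a representation $E$ of $P_{\CC}$ and an equivariant locally closed embedding $\check X\subset\PP(E)$ with the following properties.
\begin{enumerate}
\item The flat bundle $\mathcal{E}=\Gamma\backslash(X^+\times E)$ on $X$ has an algebraic structure for which the connection and the tautological line subbundle $\mathcal{L}$ are algebraic.
\item If $S\subset X$ is weakly special, then the Zariski closure in $\check X$ of any irreducible component of its pre-image has dimension $\dim S$ and is the intersection of $\check X$ with a linear subspace.
\end{enumerate}
\end{lem}

\begin{proof}
A faithful rational representation of $P$ defines an admissible variation of mixed Hodge structures on $X$, and the Hodge filtration embeds $\check X$ into a flag variety; see \cite[Chapter 1]{PinkDiss} and \cite[Part II]{Wil}. By admissibility, the connection and the Hodge filtration are algebraic. So (1) holds for the Pl\"ucker-Segre embedding $\check X\subset\PP(E_1)$, and for its Veronese embeddings.

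For $H$ as above, $H_\CC$ is generated by unipotent one-parameter subgroups, and a product of at most $\dim P$ of them is dense in it. Thus the closure of $H(\CC)x$ in $\PP(E_1)$ is the closure of the image of a polynomial map of bounded degree in a bounded number of variables. Its degree is therefore at most some $\nu$ that depends only on $X$, and it is the zero set of forms of degree $\nu$. We take $E=\operatorname{Sym}^\nu E_1$.
\end{proof}

The following is the Ax-Schanuel theorem of Gao and Klingler \cite[Theorem 1.1]{GK} and Chiu \cite{Chiu}, applied to the pull-back of this variation.

\begin{thm}[Ax-Schanuel]\label{thm:AS}
Let $f:Y\to X$ be a morphism from a smooth quasi-projective variety, $W\subset Y$ a connected locally closed complex submanifold, and $\tilde f:W\to X^+$ a holomorphic lift of $f|_W$. Then
\[ \dim W^{\Zar}+\dim\tilde f(W)^{\Zar}\ge\dim W+\dim\cl{f(W)}_{\ws}, \]
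where the Zariski closures are taken in $Y$ and in $\check X$.
\end{thm}

\section{A finite set of differential polynomials}\label{sec:diff}

Fix positive integers $\ell$ and $M$. Let $\mathcal{R}$ be the ring of differential polynomials over $\CC$, with commuting derivations $\partial_1,\dots,\partial_\ell$, in the entries of $\ell$ matrices $w_1,\dots,w_\ell$ of size $M\times M$. Let $\zeta$ be an $M\times M$ matrix of ordinary indeterminates. We extend $\partial_i$ to a derivation $\xi_i$ of $\mathcal{R}[\zeta]$ by $\xi_i\zeta=\zeta w_i$. Let $A\subset\Mat_M$ be the space of matrices whose first column is zero.

Consider a variety $Y$ with an \'etale morphism to $\mathbb{A}^\ell$, which gives derivations $\partial_i$ on $Y$, and matrices $\omega=(\omega_1,\dots,\omega_\ell)$ of regular functions on $Y$. Substituting $\omega_i$ for $w_i$ turns $h\in\mathcal{R}$ into a regular function $h(\omega)$. It also turns the $\xi_i$ into vector fields on $Y\times\Mat_M$, which span a subbundle $\mathcal{F}$ of rank $\ell$ of the tangent bundle.

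\begin{lem}\label{lem:strat}
There are a finite set $\mathcal{H}\subset\mathcal{R}$ and a number $c_0$, depending only on $\ell$ and $M$, with the following property. For every $(Y,\omega)$, there is $h\in\mathcal{H}$ such that $Y^\circ=\{h(\omega)\ne0\}$ is non-empty and $Y^\circ\times A$ is the union of at most $c_0$ irreducible locally closed subsets $A'$, each smooth over $Y$ and such that $TA'\cap\mathcal{F}$ has constant rank.
\end{lem}

\begin{proof}
Let $\mathfrak p\subset\mathcal{R}$ be a prime differential ideal and $K$ the fraction field of $\mathcal{R}/\mathfrak p$. By the Jacobian criterion and Noetherian induction, $A_K$ is a finite union of sets
\[ \{g_1=\dots=g_k=0,\ u\ne0\}\qquad(g_j,u\in K[\zeta]) \]
on which the Jacobian matrix of the $g_j$ with respect to $\zeta$ has rank $k$ and the matrix $(\xi_ig_j)$ has constant rank. By the Nullstellensatz, these assertions, including that the union is $A_K$, are consequences of finitely many identities in $K[\zeta]$. Choose $h_{\mathfrak p}\in\mathcal{R}\setminus\mathfrak p$ such that all the coefficients involved lie in $(\mathcal{R}/\mathfrak p)[1/h_{\mathfrak p}]$.

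We say that $\mathfrak p$ \emph{covers} $(Y,\omega)$ if $\omega$ is a zero of $\mathfrak p$ and $h_{\mathfrak p}(\omega)$ is not identically zero. In that case, take $h=h_{\mathfrak p}$. Substitution is a differential homomorphism $(\mathcal{R}/\mathfrak p)[1/h]\to\mathcal{O}(Y^\circ)$, and the identities specialize. The specialized sets have union $Y^\circ\times A$ and are smooth over $Y^\circ$. The intersection of their tangent spaces with $\mathcal{F}$ is the kernel of $(\xi_ig_j)$, so it has constant rank. The irreducible components of such a set are disjoint and dominate $Y$. Applying B\'ezout's theorem to a general fiber bounds their number in terms of $\mathfrak p$.

It remains to show that finitely many primes cover all $(Y,\omega)$. By the Ritt-Raudenbush theorem \cite[Chapter III]{Kolchin}, the radical differential ideals of $\mathcal{R}$ satisfy the ascending chain condition and are finite intersections of prime differential ideals. If the claim fails, choose a radical differential ideal $\mathfrak a$ that is maximal among those whose zeros are not covered by finitely many primes. Since the varieties $Y$ are irreducible, $\mathfrak a$ must be prime. A zero of $\mathfrak a$ that is not covered by $\mathfrak a$ is a zero of the radical differential ideal generated by $\mathfrak a$ and $h_{\mathfrak a}$. This ideal is strictly larger, which gives a contradiction.
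\end{proof}

We take $M=\dim E$ and $\ell\le\dim X+1$. We cover $X$ by finitely many affine open sets $X_0$ of the following kind. The set $X_0$ lies in a standard chart $\mathbb{A}^N$ with coordinates $x_1,\dots,x_N$, it is given in its closure by the non-vanishing of a polynomial $F$, and $\mathcal{E}|_{X_0}$ has a basis $\mathbf{e}$ whose first vector spans $\mathcal{L}$. Write $\nabla\mathbf{e}=\mathbf{e}\sum_j\Omega_j\,dx_j$, where the $\Omega_j$ have entries in $\CC[x,1/F]$.

For a morphism $f:Y\to X_0$, we put $\omega_i=\sum_j\Omega_j(f)\,\partial_i(x_j\circ f)$ and write $h(f)$ for $h(\omega)$. Then $\mathcal{F}$ is integrable. Its local leaves are the graphs of the matrices, in the basis $\mathbf{e}$, of the horizontal maps $f^*\mathcal{E}\to\mathcal{O}^M$. Such a matrix lies in $A$ exactly where the map kills $f^*\mathcal{L}$.

\begin{prop}\label{prop:key}
Let $Y$ be a variety with an \'etale morphism to $\mathbb{A}^\ell$. Let $\hat f:Y\to\hat X$ be a morphism with Hodge generic image such that $f=\phi\circ\hat f$ maps $Y$ into $X_0$. There are $h\in\mathcal{H}$ with $h(f)\not\equiv0$ and a set $\Psi$ of at most $c_0$ quotients of $\hat X$ with the following property.

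Let $S\subset X$ be weakly special and let $W\subset f^{-1}(S)$ be a subvariety on which $h(f)$ does not vanish identically. Then there is $\psi\in\Psi$ such that $\psi\circ\hat f$ is constant on $W$ and
\begin{equation}\label{eq:key}
\rho(\psi)-\dim Y+\dim\overline{\psi(\hat f(Y))}\le\dim S-\dim W.
\end{equation}
\end{prop}

\begin{proof}
Take $h$ from Lemma \ref{lem:strat}. We attach a quotient to each of the sets $A'$.

The subbundle $TA'\cap\mathcal{F}$ is integrable, say of rank $r$. A small piece of its leaf through $a=(y,\zeta)$ projects isomorphically onto a submanifold $W_a\subset Y$ of dimension $r$ through $y$. Choose a lift $\tilde f$ of $f$ to $X^+$ near $y$. It trivializes $f^*\mathcal{E}$, and $\zeta$ becomes a linear map $\Lambda_a:E\to\CC^M$. Since $A'\subset Y\times A$, we have
\[ \tilde f(W_a)\subset\check X\cap\PP(\ker\Lambda_a). \]
Let $s(a)$ be the dimension at $\tilde f(y)$ of the right-hand side. It does not depend on the lift. By semicontinuity of fiber dimension, $s$ takes its minimum $s_0$ on a non-empty subset of $A'$ that is open in the Euclidean topology.

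Take $a$ in this subset such that $\hat f(y)$ is Hodge generic and such that, for every quotient $\psi$, the fiber of $\psi\circ\hat f$ has the generic dimension at $y$. Since $A'$ dominates $Y$, this excludes only countably many proper Zariski closed subsets of $A'$. The variety $\cl{\hat f(W_a)}_{\ws}$ contains a Hodge generic point, so it is a component of a fiber of a quotient $\psi$. In particular, $\psi\circ\hat f$ is constant on $W_a^{\Zar}$. Theorem \ref{thm:AS} gives
\begin{equation}\label{eq:stratum}
\rho(\psi)\le\dim W_a^{\Zar}+s_0-r\le\dim Y-\dim\overline{\psi(\hat f(Y))}+s_0-r.
\end{equation}
As there are only countably many quotients, one of them occurs for a Zariski dense set of $a$. We attach this $\psi$ to $A'$. The differential of the composite $A'\to Y\to Z$ vanishes on $TA'\cap\mathcal{F}$ over a Zariski dense set, hence everywhere. So $\psi\circ\hat f$ is constant on $W_a$ for \emph{every} $a\in A'$.

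Now let $S$ and $W$ be given. Take a small ball $W_0$ in the smooth locus of $W\cap Y^\circ$ and a lift $\tilde f$ near it. Then $\tilde f(W_0)$ lies in an irreducible component of the pre-image of $S$. By Lemma \ref{lem:linear}, the Zariski closure of this component has dimension $\dim S$ and equals $\check X\cap\PP(\ker\Lambda)$ for some $\Lambda:E\to\CC^M$. The matrix of $\Lambda$ defines a holomorphic section $W_0\to Y^\circ\times A$ that is tangent to $\mathcal{F}$. It maps a non-empty open subset of $W_0$ into one of the sets $A'$. For this $A'$, we have $r\ge\dim W$ and $s_0\le\dim S$, and $\psi\circ\hat f$ is constant on an open subset of $W$, hence on $W$. Thus \eqref{eq:stratum} implies \eqref{eq:key}.
\end{proof}

\section{Optimal subvarieties and fields of definition}\label{sec:descent}

All our upper bounds rest on the next theorem.

\begin{thm}\label{thm:descent}
Let $U\subset X$ be a subvariety defined in degree $D$ and let $(\phi,\hat U)$ be a lift of $U$. There are a closed subset $U^*\subset U$ and a set $\Psi$ of at most $c$ quotients $\psi:\hat X\to Z$ such that:
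\begin{enumerate}
\item The set $U^*$ lies in a section of $U$ of degree $cD$. If $U$ is a curve, then $\#U^*\le c(\deg U+\genus U)$.
\item For every $\psi\in\Psi$, the variety $U_\psi=\overline{\psi(\hat U)}$ is defined over $\Qb$.
\item If $W\not\subset U^*$ is optimal for $U$, then there are $\psi\in\Psi$ and $z\in U_\psi(\Qb)$ such that $W$ is the image of a component of $\hat U\cap\psi^{-1}(z)$, and
\[ \delta(z)\le\delta(W),\qquad \delta(U_\psi)-\delta(z)=\delta(U)-\delta(W). \]
\end{enumerate}
\end{thm}

In order to differentiate the equations of $U$, we need them to be generically reduced. This is arranged by a standard argument with multiplier ideals.

\begin{lem}\label{lem:reduced}
If $U$ has dimension $m$ and is defined in degree $D$, then there are $N-m$ forms of degree $O(D)$ that vanish on $U$ and have independent differentials at a general point of $U$.
\end{lem}

\begin{proof}
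We may assume $m<N$. Put $D'=\max\{D,\deg X\}$. The closure of $U$ is a component of the zero set of an ideal sheaf $\mathfrak a$ on $\PP^N$ such that $\mathfrak a(D')$ is globally generated. Let $\lambda\le N$ be the log canonical threshold of $\mathfrak a$ at the generic point $\eta$ of $U$, and let $\mathcal{J}=\mathcal{J}(\mathfrak a^\lambda)$ be the multiplier ideal. The stalk $\mathcal{J}_\eta$ is a proper radical ideal whose zero set lies in that of $\mathfrak a_\eta$, so it is the maximal ideal. Nadel vanishing \cite[Corollary 9.4.15]{Laz} gives $H^i(\PP^N,\mathcal{J}(k-N-1))=0$ for $i>0$ and $k>\lambda D'$. Hence $\mathcal{J}$ is $ND'$-regular and $\mathcal{J}(ND')$ is globally generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Let $m=\dim U$ and let $G_1,\dots,G_{N-m}$ be the forms from Lemma \ref{lem:reduced}.

\medskip\noindent\emph{Step 1: a one-parameter family.}
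Call a complex point of a variety over $\Qb$ \emph{generic} if it lies on no proper subvariety defined over $\Qb$. Choose an affine variety $B$ over $\Qb$ of positive dimension, a generic point $b$, and subvarieties $\cU\subset B\times X$ and $\hat\cU\subset B\times\hat X$ over $\Qb$ whose fibers at $b$ are $U$ and $\hat U$. We can assume that both are flat over $B$ with geometrically integral fibers and that the $G_i$ have coefficients in $\Qb[B]$. The assertion is invariant under $\operatorname{Aut}(\CC/\Qb)$, so we are free to replace $b$ by any other generic point.

Take an irreducible complex curve in $B$ through the two coordinates of a generic point of $B\times B$. Let $T$ be a non-empty affine open subset of it with an \'etale morphism $\tau:T\to\mathbb{A}^1$. No proper subvariety of $B\times B$ defined over $\Qb$ contains $T\times T$. So all but countably many points of $T$ are generic in $B$, and $\overline{\Q(t)}\cap\overline{\Q(t')}=\Qb$ for very general $(t,t')\in T\times T$. Consequently:
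\begin{itemize}
\item[$(*)$] A complex subvariety of a variety over $\Qb$ that is defined over $\overline{\Q(t)}$ for all but countably many $t\in T$ is defined over $\Qb$.
\end{itemize}

\medskip\noindent\emph{Step 2: definition of $U^*$.}
The restrictions $\cU_T$ and $\hat\cU_T$ are varieties of dimension $m+1$. Choose $X_0$ meeting the image of $\cU_T$, and number the coordinates so that $J=\det(\partial G_i/\partial x_{m+j})$ does not vanish identically on $\cU_T$. Let $\mathcal{N}$ be the normalization of $\cU_T$, with its map $f:\mathcal{N}\to X$. Let $Y\subset f^{-1}(X_0)$ be the open set where $(\tau,x_1,\dots,x_m)$ is \'etale. It contains all points of $f^{-1}(X_0)$ where $J\neq0$.

Let $\hat Y$ be the component of $Y\times_X\hat X$ that maps birationally to $\hat\cU_T$. It is unramified and dominant over the normal variety $Y$, hence \'etale over it. We apply Proposition \ref{prop:key} to $\hat Y\to\hat X$ and obtain $h$ and $\Psi$. The resulting function on $\hat Y$ is the pull-back of the function $h(f)$ on $Y$.

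Put $Y^\circ=\{h(f)\ne0\}\subset Y$ and let $\cU^*$ be the image of $\mathcal{N}\setminus Y^\circ$ in $\cU_T$. This is a closed set. Every point of $\hat\cU_T$ that does not lie above $\cU^*$ comes from a point of $\hat Y$ above $Y^\circ$. We now take for $b$ a point of $T$ that is generic in $B$ and avoids the finitely many exceptions in the next two steps. We put $U^*=\cU^*_b$.

\medskip\noindent\emph{Step 3: the degree of $U^*$.}
Let $\partial$ be one of the $m+1$ coordinate derivations on $Y$. Differentiating the equations $G_i=0$ and using Cramer's rule, we can write each $J\,\partial x_j$ as an element of $\mathcal{O}(T)[x]$ of degree $O(D)$ in $x$. Since $h$ belongs to a fixed finite set,
\[ h(f)=G/(JF)^k,\qquad k=O(1),\quad G\in\mathcal{O}(T)[x],\quad\deg_xG=O(D). \]
So $\cU^*$ lies in the union of the hyperplane at infinity and $\{GJF=0\}$. This union does not contain $\cU_T$, so it contains only finitely many fibers. The first half of (1) follows.

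\medskip\noindent\emph{Step 4: curves.}
Let $m=1$, $d=\deg U$, and $\gamma=\genus U$. Let $K$ be an algebraic closure of $\CC(T)$, and let $\tilde C$ be the smooth projective model over $K$ of the generic fiber of $\cU_T$. It has genus $\gamma$ and maps birationally onto a curve of degree $d$. The derivations $\partial_\tau$ and $\partial_{x_1}$ extend to $K(\tilde C)$.

Let $e_p$ be the ramification index of $x_1:\tilde C\to\PP^1$ at $p$. Let $\Sigma$ be the set of $p$ such that $e_p>1$ or $p$ is not mapped into $X_0$. By B\'ezout and Riemann-Hurwitz, $\sum_{p\in\Sigma}e_p\ll d+\gamma$.

Let $u\in K(\tilde C)$ be a local parameter at $p$, and let $\partial'$ be the derivation that applies $d/d\tau$ to the coefficients of Laurent series in $u$. Then
\[ \partial_{x_1}=\Bigl(\frac{dx_1}{du}\Bigr)^{-1}\frac{d}{du},\qquad \partial_\tau=\partial'-\partial'(x_1)\,\partial_{x_1}. \]
The order of $dx_1/du$ is $e_p-1$ if $x_1$ is regular at $p$, and $-e_p-1$ otherwise. In both cases, each derivation lowers the order at $p$ by at most $e_p$. Both preserve regularity outside $\Sigma$.

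The functions $x_j$ and $1/F$ have $O(d)$ poles, counted with multiplicity, all in $\Sigma$. Hence $h(f)$ has $O(d+\gamma)$ poles, and as many zeros. The geometric generic fiber of $\mathcal{N}\setminus Y^\circ$ over $T$ consists of such zeros and of points of $\Sigma$. So it has $O(d+\gamma)$ points, and the same holds for all but finitely many closed fibers. This proves (1).

\medskip\noindent\emph{Step 5: optimal subvarieties.}
Let $W\not\subset U^*$ be optimal for $U$, put $S=\cl{W}_{\alg}$, and choose a subvariety $\hat W\subset\hat U$ with image $W$. By Lemma \ref{lem:alg}, $\hat W$ is a component of the fiber at $b$ of
\[ \mathcal{I}=\hat\cU\cap(B\times\phi^{-1}(S)). \]
This scheme is defined over $\Qb$, so it is flat over a neighborhood of the generic point $b$. Therefore a component $\mathcal{W}$ of $\mathcal{I}_T$ containing $\{b\}\times\hat W$ dominates $T$ and has dimension $\dim W+1$.

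By Step 2, $\mathcal{W}$ is dominated by a subvariety of $\hat Y$ of the same dimension on which $h(f)$ is not identically zero. Proposition \ref{prop:key} gives $\psi\in\Psi$ that takes a constant value $z$ on $\mathcal{W}$ and satisfies
\[ \rho(\psi)-m+\dim U'\le\delta_{\alg}(W), \]
where $U'\supset U_\psi$ is the closure of the image of $\hat\cU_T$ in $Z$. For all but finitely many $t$, the fiber $\mathcal{W}_t$ is a non-empty union of components of $\mathcal{I}_t$, so it is defined over $\overline{\Q(t)}$. By $(*)$, the point $z$ is algebraic.

Let $\hat W_1$ be a component of $\hat U\cap\psi^{-1}(z)$ that contains $\hat W$, and put $W_1=\phi(\hat W_1)$. The components of $\psi^{-1}(z)$ are weakly special and defined over $\Qb$, so
\[ \delta_{\alg}(W_1)\le\rho(\psi)-\dim W_1\le\rho(\psi)-m+\dim U_\psi\le\rho(\psi)-m+\dim U'\le\delta_{\alg}(W). \]
By Lemma \ref{lem:alg}, $W_1=W$ and equality holds throughout. In particular, $U_\psi=U'$. If $t\in T$ is generic in $B$, then $\overline{\psi(\hat\cU_t)}$ is a conjugate of $U_\psi$ contained in $U'$, so it is equal to $U'$. By $(*)$, $U_\psi$ is defined over $\Qb$. We may therefore discard from $\Psi$ all quotients that violate (2).

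Finally, the equalities show that $\dim W=m-\dim U_\psi$ and that $\cl{\hat W}_{\alg}$ is a component of $\psi^{-1}(z)$. It is contained in $\cl{\hat W}$, which maps onto $\cl{z}$. Hence
\[ \delta(W)=\delta(z)+\rho(\psi)-\dim W\ge\delta(z). \]
Since $\delta(U)=\dim Z+\rho(\psi)-m$ and $\delta(U_\psi)=\dim Z-\dim U_\psi$, we obtain (3).
\end{proof}

\section{A B\'ezout inequality for the reduction to the algebraic numbers}\label{sec:bezout}

Theorem \ref{thm:descent} says nothing about optimal subvarieties inside $U^*$. The next result accounts for all of them.

\begin{thm}\label{thm:bezout}
Let $V$ be a subvariety that is the intersection of $X$ with hypersurfaces of degree at most $D$. There is a finite set $\mathcal{S}$ of subvarieties of $V$ with
\[ \sum_{U\in\mathcal{S}}\deg U\cdot D^{\dim U}\le c\,\deg V\cdot D^{\dim V} \]
such that every optimal subvariety $W$ for $V$ satisfies $W\subset U$ and $W\not\subset U^*$ for some $U\in\mathcal{S}$.

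In particular, either $W=U$, or $W$ comes from a component of the fiber over an algebraic point $z$ of one of the at most $c$ varieties $U_\psi$. These are defined over $\Qb$, and $\delta(z)<\delta(U_\psi)$ and $\delta(z)\le\delta(W)$.
\end{thm}

We do not know that the components of $U^*$ are again defined in degree $O(D)$, so we cannot simply iterate. We get around this with a comparison of Hilbert functions, in the spirit of \cite{AV}. Let $U\subset\PP^N$ be a variety of dimension $m$. By Chardin \cite{Chardin} and Chardin and Philippon \cite[Corollaire 3]{CP}, its Hilbert function satisfies
\begin{equation}\label{eq:hilb}
\deg U\binom{\nu-\mu+m}{m}\le\Hilb_U(\nu)\le\deg U\binom{\nu+m}{m}.
\end{equation}
The upper bound holds for all $\nu\geq 1$. The lower bound holds if $U$ is a component of an intersection of hypersurfaces of degree at most $D'$ and $\nu>\mu=(N-m)(D'-1)$.

\begin{lem}\label{lem:envelope}
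Let $U\subset X$ be any subvariety and $D\geq1$ any integer. There is a subvariety $\tilde U\supset U$, defined in degree $O(D)$, such that:
\begin{enumerate}
\item every form of degree at most $D$ that vanishes on $U$ vanishes on $\tilde U$,
\item $U\cap\tilde U^*$ lies in a section of $U$ of degree $O(D)$, and
\item $\deg\tilde U\cdot D^{\dim\tilde U}\ll\deg U\cdot D^{\dim U}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ be an integer larger than $2N\deg X$ and than the constant of Theorem \ref{thm:descent}. Put $D_j=\kappa^jD$. Let $E_j$ be the zero set in $X$ of all forms of degree at most $D_j$ that vanish on $U$. The largest dimension of a component of $E_j$ containing $U$ does not increase with $j$. So, for some $0\le j\le\dim X$, there is a common component $\tilde U\supset U$ of $E_j$ and $E_{j+1}$.

The variety $\tilde U$ is defined in degree $D_j$, and every form of degree at most $D_{j+1}$ that vanishes on $U$ vanishes on $\tilde U$. This gives (1). The set $\tilde U^*$ lies on a hypersurface of degree at most $D_{j+1}$ that does not contain $\tilde U$, hence does not contain $U$. This gives (2). Finally, $\Hilb_{\tilde U}(D_{j+1})=\Hilb_U(D_{j+1})$, so (3) follows from \eqref{eq:hilb} with $D'=\max\{D_j,\deg X\}$.
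\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
Put $\mathcal{S}_0=\{V\}$. Let $\mathcal{S}_{j+1}$ consist of the components of the sections given by Lemma \ref{lem:envelope}(2) for $U\in\mathcal{S}_j$. Then $\mathcal{S}_j$ is empty for $j>\dim V$. By B\'ezout's theorem, the sum of $\deg U\cdot D^{\dim U}$ over $\mathcal{S}_j$ grows by at most a bounded factor at each step.

Let $\mathcal{S}$ be the set of all $\tilde U$ for $U\in\bigcup_j\mathcal{S}_j$. These varieties lie in $V$ by part (1) of the lemma, and the inequality follows from part (3). Given $W$, take $U\in\mathcal{S}_j$ containing $W$ with $j$ maximal. Then $W\subset\tilde U$ and $W\not\subset\tilde U^*$. As $W$ is optimal for $\tilde U$, Theorem \ref{thm:descent}(3) gives the last assertion.
\end{proof}

\section{Zilber-Pink for a complex subvariety of a simple Shimura variety}\label{sec:simple}

From now on, $X$ is simple of dimension $n$, and $\Gamma$ need not be neat. Let $V\subset X$ be Hodge generic of positive dimension. Then $\Atyp(V)$ is the union of the subvarieties $W\subset V$ with $\delta(W)<\delta(V)$, or equivalently of the proper optimal subvarieties. For a curve, it is $V\cap X^{[2]}$.

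In Section \ref{sec:qbar} we need a larger set. For $p\in X$, let $\Atyp(V,p)$ be the union of the subvarieties $W\subset V$ such that
\begin{equation}\label{eq:atyp}
\dim\cl{W\times\{p\}}-\dim\cl{p}-\dim W<n-\dim V.
\end{equation}
It contains $\Atyp(V)$. If $V\neq X$, it also contains the points of $V$ in the Hecke orbit of $p$.

\begin{thm}\label{thm:simple}
Let $V\subset X$ be Hodge generic of positive dimension, defined in degree $D$, and not defined over $\Qb$. For every $p\in X$, the set $\Atyp(V,p)$ lies in a section of $V$ of degree $cD$. If $V$ is a curve, then $\#\Atyp(V,p)\le c(\deg V+\genus V)$.
\end{thm}

We first check that the level does not matter.

\begin{lem}\label{lem:level}
Fix a finite cover $\pi:X_1\to X$ of neat level. Let $V_1\subset X_1$ be Hodge generic and put $V=\pi(V_1)$.
\begin{enumerate}
\item If $V$ is defined in degree $D$, then $V_1$ is defined in degree $O(D)$.
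\item The image of a section of $V_1$ of degree $k$ lies in a section of $V$ of degree $O(k)$.
\item If $V$ is a curve, then $\deg V_1\ll\deg V$ and $\genus V_1\ll\deg V+\genus V$.
\end{enumerate}
\end{lem}

\begin{proof}
Cover $X$ by finitely many affine open sets $X'$, each the complement of a hypersurface in the closure of $X$, such that $\pi^{-1}(X')$ misses a hyperplane. Choose one that meets $V$. Pulling back equations over $X'$ gives (1), because $\pi$ is finite.

In (2), the section is given on $\pi^{-1}(X')$ by a polynomial $G$ of degree at most $k$. Multiplication by $G$ acts on fixed generators of the $\mathcal{O}(X')$-module $\mathcal{O}(\pi^{-1}(X'))$ through a matrix with entries of degree $O(k)$. So $G$ satisfies a monic equation with coefficients in $\mathcal{O}(X')$ of degree $O(k)$. Restrict this equation to $V_1$ and cancel powers of $G$. The lowest coefficient that is not identically zero on $V$ then vanishes wherever $G$ does on $V_1$. This proves (2).

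Applying (2) to a general hyperplane section gives $\deg V_1\ll\deg V$. An element of $\Gamma$ that fixes a Hodge generic point of $X^+$ centralizes its Mumford-Tate group, so it acts trivially on $X^+$. Hence $V$ is not contained in the branch locus of $\pi$. The map between the smooth projective models of $V_1$ and $V$ thus has bounded degree and $O(\deg V)$ branch points. Riemann-Hurwitz gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Condition \eqref{eq:atyp} is unchanged under finite Shimura morphisms. So we may assume that $\Gamma$ is neat, by Lemma \ref{lem:level}. We apply Theorem \ref{thm:descent} to $U=V\times\{p\}\subset X^2$, with the Segre embedding.

Since $X$ is simple, $\cl{V}_{\ws}=X$. The fiber of $\cl{U}$ over $p$ has weakly special components and contains $U$. Hence $\cl{U}=X\times\cl{p}$, and \eqref{eq:atyp} says that $\delta(W\times\{p\})<\delta(U)$. It is therefore enough to show that $U^*$ contains every proper optimal subvariety of $U$.

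Suppose that it does not. Then there is a quotient $\psi$ that is not constant on $\hat U$ and such that $U_\psi$ is defined over $\Qb$. Let $H\subset Q$ be the corresponding normal subgroup. The group $P^{\der}\times\{1\}$ is an almost simple normal subgroup of $Q$ over $\Q$. It is not contained in $H$, since $\psi$ is not constant on $\hat U$. So it commutes with $H$, and $\pr_1\circ\phi$ is constant on the components of the fibers of $\psi$.

It follows that the closure of $\pr_1(\phi(\psi^{-1}(U_\psi)))$ has dimension at most $\dim U_\psi\le\dim V$. This closed set is defined over $\Qb$ and contains $V$. Thus $V$ is one of its components and is defined over $\Qb$, a contradiction.
\end{proof}

For families of abelian varieties, the bound is topological.

\begin{cor}\label{cor:euler}
Let $g\ge2$. Consider a principally polarized abelian scheme of relative dimension $g$ over a smooth complex curve $B$ with Euler characteristic $\chi(B)$. Suppose that the closure of the image of $B$ in $\mathcal{A}_g$ is a Hodge generic curve that is not defined over $\Qb$. Then at most $c(g)|\chi(B)|$ points of $B$ are mapped to $\mathcal{A}_g^{[2]}$.
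\end{cor}

\begin{proof}
After an \'etale cover of bounded degree, we have a level $3$ structure and hence semistable reduction. Embed the moduli space of level $3$ by modular forms of a fixed weight. Let $C$ be the closure of the image of $B$ in it and $k$ the degree of $B\to C$. By the Arakelov inequality \cite{Deligne}, the Hodge bundle on the completion of $B$ has degree at most $-g\chi(B)/2$. So $k\deg C\ll-\chi(B)$. Moreover, $k(2\genus C-2)\le-\chi(B)$ by Riemann-Hurwitz. Thus $k(\deg C+\genus C)\ll|\chi(B)|$, and Theorem \ref{thm:simple} applies.
\end{proof}

The next two statements make no assumption on the field of definition.

\begin{lem}\label{lem:points}
Suppose that $\Gamma$ is neat and that $V$ is Hodge generic of positive dimension. Then every point of $\Atyp(V)\setminus V^*$ is algebraic and optimal for $V$.
\end{lem}

\begin{proof}
The point lies on a proper optimal subvariety $W\not\subset V^*$. The quotient in Theorem \ref{thm:descent}(3) is not constant. Since $X$ is simple, it has finite fibers. So $W$ is an algebraic point.
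\end{proof}

\begin{thm}\label{thm:exponent}
Let $2\le e\le n$ and let $C\subset X$ be a Hodge generic curve of degree $d$. Then $C\cap X^{[e]}$ contains at most $c\,d^{e/(e-1)}$ points that are not algebraic.
\end{thm}

\begin{proof}
We may assume that $\Gamma$ is neat. Choose $D\ll d^{1/(e-1)}$ with $\binom{D+e}{e}>d(D+1)$, and apply Lemma \ref{lem:envelope} to $U=C$. Then $\Hilb_{\tilde U}(D)=\Hilb_C(D)\le d(D+1)$, which forces $\dim\tilde U<e$. As $\tilde U$ is Hodge generic, $C\cap X^{[e]}\subset\Atyp(\tilde U)$. By Lemma \ref{lem:points}, the points in question lie in $C\cap\tilde U^*$, which has $O(dD)$ elements.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The examples come from interpolation inside a variety on which the intersections are likely.

\begin{prop}\label{prop:lower}
Suppose that $X$ has a special subvariety of codimension $e$, and let $1\le m<e$. For every large $D$, there are a Hodge generic subvariety $V$ of dimension $m$, defined in degree $D$ and not defined over $\Qb$, and a finite set $\Sigma\subset V\cap X^{[e]}$ such that
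\[ D^{e-m}\ll\deg V\ll D^{e-m},\qquad\#\Sigma\gg D^e, \]
and $\Sigma$ lies in no section of $V$ of degree $D-2$. If $m=1$, then $\genus V\ll D^e$. If $e<n$, then no point of $\Sigma$ is algebraic.
\end{prop}

\begin{proof}
We first fix a Hodge generic subvariety $Y$ of dimension $e$ and a Zariski dense subset $\Sigma_0\subset Y\cap X^{[e]}$ of $Y$, without algebraic points if $e<n$. For $e=n$, take $Y=X$ and the special points.

For $e<n$, we may carry out this step at neat level and then take images. Let $Y$ be a very general linear section of dimension $e$. It is Hodge generic, is not defined over $\Qb$, and meets the given special subvariety transversally at some point. Lift the two to $\tilde Y$ and $\tilde S$ in $X^+$, meeting transversally at $x$. For $g\in P(\R)$ near $1$, the translate $g\tilde S$ meets $\tilde Y$ in a unique point near $x$, which depends continuously on $g$. By homogeneity of $X^+$, these points fill a neighborhood of $x$ in $\tilde Y$. Since $P(\Q)$ is dense in $P(\R)$, the set $Y\cap X^{[e]}$ is Zariski dense in $Y$. The algebraic points of $Y$ are not Zariski dense, so we can remove them.

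Now choose $\Hilb_Y(D-2)\gg D^e$ points of $\Sigma_0$, smooth on $Y$, that impose independent conditions on forms of degree $D-2$. Call this set $\Sigma$. A form of degree at most $D-2$ that vanishes on $\Sigma$ vanishes on $Y$. The ideal sheaf of $\Sigma$ is $(D-1)$-regular. So the forms of degree $D$ through $\Sigma$ have base scheme $\Sigma$ and embed $\PP^N\setminus\Sigma$.

Let $V$ be the intersection of $Y$ with $e-m$ very general such hypersurfaces. By Bertini's theorem, $V$ is irreducible of dimension $m$ and degree $D^{e-m}\deg Y$, and it contains $\Sigma$. Being very general, it lies in none of any countably many given proper closed subsets of $Y$. So it is Hodge generic and not defined over $\Qb$. For $m=1$, the adjunction formula on a fixed resolution of the closure of $Y$ gives $\genus V\ll D^e$.
\end{proof}

The case $e=n$ gives the lower bounds for general $X$ in Theorems \ref{thm:A} and \ref{thm:B}. The case $e=2$, $m=1$ gives curves with $\gg(\deg C)^2$ points in $X^{[2]}$. It applies to $\mathcal{A}_2$, which contains special curves, and to $\mathcal{A}_3$, which contains the image of $\mathcal{A}_1\times\mathcal{A}_2$. Since $\genus C\le(\deg C)^2$, Theorems \ref{thm:A} and \ref{thm:B} are now proved. We also see that the exponent in Theorem \ref{thm:exponent} is optimal whenever $X$ has a positive-dimensional special subvariety of codimension $e$.

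\section{Subvarieties defined over the algebraic numbers}\label{sec:qbar}

In this section, we assume the Zilber-Pink conjecture in the following form:
\begin{itemize}
\item[(ZP)] For every $r\ge1$ and every subvariety $Y\subset X^r$ defined over $\Qb$, the points $y\in Y$ with $\delta(y)<\delta(Y)$ are not Zariski dense in $Y$.
\end{itemize}
This statement does not depend on the level. By Lemma \ref{lem:level}, we may assume that $\Gamma$ is neat when proving Theorem \ref{thm:C}.

Applying a conjecture to fibered powers of a family in order to gain uniformity is an idea of Caporaso, Harris, and Mazur \cite{CHM}. For Zilber-Pink it appears in \cite{Zilber} and \cite{Stoll}. We use it to deform a member of the family without losing any of its optimal points.

\begin{lem}\label{lem:deform}
Let $\mathcal{V}\subset B_0\times\PP^N$ be a flat family over $\Qb$ whose fibers are the closures of pairwise distinct subvarieties $V_b\subset X$ of dimension $m\ge1$. Let $r\ge1$. Suppose that we are given infinitely many $b\in B_0(\Qb)$ with $V_b$ Hodge generic, each with a tuple $\mathbf{x}(b)\in X^r$ of optimal points of $V_b$. Then there are $b'\in B_0(\CC)$, $p\in X$, and $\mathbf{y}\in\Atyp(V_{b'},p)^r$ such that $V_{b'}$ is Hodge generic and not defined over $\Qb$, and $\mathbf{y}$ specializes over $\Qb$ to one of the $\mathbf{x}(b)$.
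\end{lem}

\begin{proof}
The given points $(b,\mathbf{x}(b))$ are algebraic. Let $B\subset B_0\times X^r$ be a minimal closed set that contains infinitely many of them. It is irreducible and defined over $\Qb$, and these points are dense in it. Let $Y$ be the closure of its image in $X^r$. By (ZP), one of the given points $\beta=(b,x_1,\dots,x_r)\in B$ satisfies
\begin{equation}\label{eq:likely}
\dim\cl{(x_1,\dots,x_r)}\ge\dim\cl{Y}-\dim Y\ge\dim\cl{Y}-\dim B.
\end{equation}
Since $x_i$ is optimal for $V_b$, we have $\dim\cl{x_i}<n-m$.

Take $\phi:\hat X\to X^r$ with image $\cl{Y}$ and components $p_i:\hat X\to X$. Replace $B$ by a component of $B\times_{X^r}\hat X$ that surjects onto it, and $\beta$ by a pre-image. We get a morphism $\pi:B\to\hat X$, and $B\to B_0\times X^r$ is finite. Put $S_0=\cl{\pi(\beta)}$, so that $p_i(S_0)=\cl{x_i}$.

We will construct a subvariety $B'\subset B$ through $\beta$, defined over $\Qb$, whose image in $B_0$ is not a point. We then take for $(b',\mathbf{y})$ the image of a generic point of $B'$. As the fibers of $\mathcal{V}$ are distinct, $V_{b'}$ is not defined over $\Qb$. It is Hodge generic because its specialization $V_b$ is.

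If $S_0=\hat X$, we take $B'=B$. Then $y_i\in\cl{x_i}$, so $y_i\in\Atyp(V_{b'})$ and any $p$ will do.

Suppose now that $S_0\ne\hat X$. Write $\hat X^+=\mathcal{D}_1\times\dots\times\mathcal{D}_s$ according to the $\Q$-simple factors of the adjoint group. Each map $p_i:\hat X^+\to X^+$ is the projection onto a subproduct followed by an embedding, and each factor occurs for some $i$. Lift $\pi$ near $\beta$ to a map $\tilde\pi$ to $\hat X^+$. Let $\tilde S_0$ be the domain of a Shimura subdatum that contains $\tilde\pi(\beta)$ and uniformizes $S_0$. Since $\tilde S_0\ne\hat X^+$, we can number the factors so that
\[ \tilde S_0\subsetneq\tilde S_1:=\mathcal{D}_1\times\pr_{2,\dots,s}(\tilde S_0). \]
The set $\tilde S_1$ is again the domain of a subdatum. Let $L$ be the identity component of the real points of its group, $S_1\subset\hat X$ its image, and $k=\dim S_1-\dim S_0\ge1$. By \eqref{eq:likely}, an irreducible component $\mathcal{B}$ of the germ of $\tilde\pi^{-1}(\tilde S_1)$ at $\beta$ has dimension at least $k$. Let $B'$ be a component of $\pi^{-1}(S_1)$ that contains $\mathcal{B}$.

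Assume that $B'$ maps to the point $b$. Then $W_i=\overline{p_i(\pi(B'))}$ lies in $V_b$ for all $i$. By optimality, $x_i$ is isolated in $V_b\cap\cl{x_i}$. So $\beta$ is isolated in $\mathcal{B}\cap\tilde\pi^{-1}(\tilde S_0)$, which is cut out in $\mathcal{B}$ by $k$ equations. Hence $\dim\mathcal{B}=k$, and this isolated zero persists under small perturbations of the equations. Thus $\tilde\pi(\mathcal{B})$ meets $g\tilde S_0$ for all $g\in L$ near $1$.

It follows that the pre-image of $W_i$ in $p_i(\tilde S_1)$ meets $g\,p_i(\tilde S_0)$ for all these $g$. Since $L$ acts transitively on $p_i(\tilde S_1)$, a dimension count gives
\[ \dim W_i+\dim\cl{x_i}\ge\dim p_i(S_1). \]
But $p_i(S_1)$ is special and contains $W_i$, so $\delta(W_i)\le\delta(x_i)$. Optimality now forces $W_i=\{x_i\}$ for all $i$. Then $B'$ is a point, which contradicts $k\ge1$. So the image of $B'$ in $B_0$ is not a point.

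Finally, choose $j$ such that $\mathcal{D}_1$ occurs for $p_j$, and put $p=y_j$. The value of $p_j$ determines the $\mathcal{D}_1$-coordinate. So each fiber of $(p_i,p_j)(\tilde S_1)\to p_j(\tilde S_1)$ lies in a set
\[ p_i\bigl(\{u\}\times\pr_{2,\dots,s}(\tilde S_0)\bigr),\qquad u\in\mathcal{D}_1. \]
By the description of $p_i$, this set has dimension at most $\dim p_i(\tilde S_0)=\dim\cl{x_i}$. The same bound therefore holds for the fibers of the special subvariety $(p_i,p_j)(S_1)$ over $p_j(S_1)$. This subvariety contains $(y_i,p)$, so
\[ \dim\cl{(y_i,p)}-\dim\cl{p}\le\dim\cl{x_i}<n-m. \]
Hence $y_i\in\Atyp(V_{b'},p)$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $c_1$ be an integer for which Theorem \ref{thm:simple} holds. Fix $D$ and put $k=c_1D$. The subvarieties defined in degree $D$ have bounded degree. By stratifying Chow varieties, we can divide them into finitely many families as in Lemma \ref{lem:deform}, along each of which the degree, the value $\Hilb_V(k)$, and, for curves, the genus are constant. It is enough to treat one family. By Theorem \ref{thm:simple}, only its Hodge generic members defined over $\Qb$ matter.

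Suppose that, for infinitely many of these members $V$, the optimal points lie in no section of degree $k$. Then each of them has $r=\Hilb_V(k)$ optimal points that impose independent conditions on forms of degree $k$. This is an open condition defined over $\Qb$, so it also holds for the tuple $\mathbf{y}$ of Lemma \ref{lem:deform}. Thus $\Atyp(V_{b'},p)$ lies in no section of $V_{b'}$ of degree $k$, contrary to Theorem \ref{thm:simple}.

For all but finitely many $V$, the optimal points therefore lie in a section of degree $c_1D$. By Lemma \ref{lem:points}, the rest of $\Atyp(V)$ lies in $V^*$. So $\Atyp(V)$ lies in a section of degree $O(D)$.

Now suppose that the family consists of curves of degree $d$ and genus $\gamma$, and that infinitely many of the members under consideration have $r=c_1(d+\gamma)+1$ distinct points in $X^{[2]}$. These points are optimal. The coordinates of the tuple $\mathbf{y}$ of Lemma \ref{lem:deform} are then distinct as well, which again contradicts Theorem \ref{thm:simple}.
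\end{proof}

\end{document}
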